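\documentclass[a4paper, 10pt, parskip=half, abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\ol}{\overline}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\tmax}{T_{\max}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\Ombar}{\ol\Omega}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{A short proof of finite-time blow-up in a Keller--Segel system
with logistic-type dampening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

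\begin{abstract}
\noindent
We consider the Neumann problem for
\begin{align*}
  \begin{cases}
    u_t = \Delta u - \nabla\cdot(u\nabla v) + \lambda u - \mu u^\kappa, \\
    0 = \Delta v - \ol m(t) + u, \quad \ol m(t) = \frac1{|\Omega|}\intom u(\cdot,t)
  \end{cases}
\end{align*}
in a ball $\Omega \subset \R^n$, $n \ge 3$, with $\lambda \ge 0$ and $\mu > 0$.
By a theorem of Fuest, radially decreasing initial data with sufficiently concentrated mass
lead to finite-time blow-up if $1 < \kappa < \min\{2, \frac n2\}$,
or if $\kappa = 2$ and $\mu < \frac{n-4}{n}$.

We give an elementary proof of the full theorem which takes only local existence for granted.
Comparing the values of $u$ at two points shows that $u$ stays radially decreasing.
One test function then reduces the claim to the quadratic growth of an explicit function
of the single variable $z = |x|^2 u$.
The proof also shows that, for small $\rho$, a mass of order $\rho^{n-2}$ in $B_{\rho/2}(0)$
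already forces blow-up by the time $\rho^2$.

\textbf{Key words:} chemotaxis; finite-time blow-up; logistic source; test function method\\
\textbf{MSC (2020):} 35B44 (primary); 35B50, 35K55, 92C17 (secondary)
\end{abstract}

\section{Introduction}
Whether chemotactic attraction can drive a population to collapse
depends on the strength of the mechanisms working against it.
For parabolic--elliptic Keller--Segel systems in two and more dimensions,
it has been known since \cite{JL, Nagai} that linear diffusion alone does not rule out finite-time blow-up.
A logistic source $\lambda u - \mu u^2$, in contrast, does so whenever $\mu > \frac{n-2}{n}$,
as shown in \cite{TW} for the signal equation $0 = \Delta v - v + u$.

The present note is concerned with weaker degradation in the problem
\begin{align}\label{prob}
  \begin{cases}
    u_t = \Delta u - \nabla\cdot(u\nabla v) + \lambda u - \mu u^\kappa
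      & \text{in $\Omega\times(0,\tmax)$}, \\
    0 = \Delta v - \ol m(t) + u, \quad \ol m(t) \defs \frac1{|\Omega|}\intom u(\cdot,t)
      & \text{in $\Omega\times(0,\tmax)$}, \\
    \partial_\nu u = \partial_\nu v = 0 & \text{on $\partial\Omega\times(0,\tmax)$}, \\
    u(\cdot,0) = u_0 & \text{in $\Omega$}.
  \end{cases}
\end{align}
Winkler \cite{W11} found exploding solutions of \eqref{prob}
for $n \ge 5$ and $1 < \kappa < \frac32 + \frac1{2(n-1)}$,
and later treated a related system in all dimensions $n \ge 3$ \cite{W18}.
Black, Fuest and Lankeit \cite{BFL} relaxed the conditions on the parameters,
and Fuest \cite{F} reached the exponent $\kappa = 2$.
His method has since been adapted to quasilinear and two-species models \cite{Tanaka, MTY}.

Other techniques have been developed for neighbouring problems.
Liu, Wang and Zhou \cite{LWZ} construct particular blow-up solutions in $\R^3$
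for quadratic degradation in the sharp range $\mu < \frac13$
by a stability analysis of an approximate self-similar profile.
Subsolutions are used in \cite{ZFW} for a system with degenerate diffusion and small $\mu$,
and an energy argument for the fully parabolic system is given in \cite{FLM}.
For the theorem below, which concerns all sufficiently concentrated decreasing data,
the simplest previous proof that we know of is still the one in \cite{F}.

\paragraph{Main results.}
We give a short proof of \cite[Theorem~1.1]{F}.
Here and below, $B_r \defs B_r(0) \subset \R^n$, and `decreasing' is meant in the non-strict sense.

\begin{theorem}\label{th:main}
  Assume that either
  \begin{subequations}\label{eq:cond}
  \begin{alignat}{3}
    n &\ge 3, &&\quad 1 < \kappa < \min\left\{2, \tfrac n2\right\},
      &&\quad \mu > 0 \label{eq:cond:1} \\
    \text{or}\qquad n &\ge 5, &&\quad \kappa = 2,
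      &&\quad 0 < \mu < \tfrac{n-4}{n}, \label{eq:cond:2}
  \end{alignat}
  \end{subequations}
  and let $R > 0$, $\Omega \defs B_R$, $\lambda \ge 0$ and $m_0 > m_1 > 0$.
  Then one can find $r_1 \in (0,R)$ with the following property. If
  \begin{align}\label{eq:u0}
    u_0 \in C^1(\Ombar) \quad \text{is positive, radially symmetric and radially decreasing}
  \end{align}
  with $\intom u_0 = m_0$ and $\int_{B_{r_1}} u_0 \ge m_1$,
  then for some $\tmax < \infty$, the problem \eqref{prob} has a classical solution
  \begin{align}\label{eq:reg}
    (u,v) \in \left(C^0(\Ombar\times[0,\tmax)) \cap C^{2,1}(\Ombar\times(0,\tmax))\right)^2
  \end{align}
  such that $u(0,t) \to \infty$ as $t \nearrow \tmax$.
\end{theorem}

The proof yields somewhat more.
By Lemma~\ref{lm:criterion}, there is $K = K(n,\kappa,\mu) > 0$ such that for all small $\rho > 0$,
\begin{align*}
  \int_{B_{\rho/2}} u_0 > K\rho^{n-2} \qquad \text{implies} \qquad \tmax \le \rho^2.
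\end{align*}
For the system without source terms, blow-up criteria with this scaling
were derived from localized moments by Biler, Karch and Zienkiewicz \cite{BKZ}.

\paragraph{Main ideas.}
The proof in \cite{F} passes to a degenerate nonlocal equation for the mass accumulation function
$w(s,t) = \int_0^{s^{1/n}} r^{n-1}u(r,t)\dr$
and studies $\phi = \int_0^{s_0} s^{-\gamma}(s_0-s)w\ds$.
Several weighted integral inequalities relate $\phi$ and the four terms in its derivative
to each other, and an ODE comparison concludes the argument.

We retain two insights of \cite{F}.
First, radial monotonicity bounds the inward drift from below by the local density.
This is \eqref{eq:drift}, which is equivalent to the estimate $w_s \le \frac ws$ found there.
Second, the case $\kappa = 2$ calls for a sufficiently singular weight.
Indeed, our functional $y$ in \eqref{eq:y} is a multiple of $\phi$
with the factor $s_0 - s$ removed and $\gamma = 1 + \frac\alpha n$.

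The simplification comes from staying with the equation for $u$.
We choose the test function in such a way that diffusion, taxis and degradation
are all estimated by powers of $z = |x|^2u$, integrated against the same finite measure.
They can thus be compared pointwise.
A cutoff in time, as in the test function method for semilinear heat equations \cite{BP, MP},
then bounds the initial mass near the origin by completing a square.
Neither the equation for $w$, nor weighted integral inequalities, nor an ODE comparison is needed.

Monotonicity itself is proved in \cite{F}, following \cite{W18b},
by approximating the solution and applying a maximum principle to the singular equation for $u_r$.
We instead double the space variable, a device going back to Kruzhkov (see \cite{AC}),
for which the regularity \eqref{eq:reg} suffices.

Section~\ref{sec:prelim} recalls local existence, Section~\ref{sec:mon} deals with monotonicity,
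and Section~\ref{sec:test} contains the blow-up argument.

\section{Preliminaries}\label{sec:prelim}
From now on, $n$, $\kappa$ and $\mu$ satisfy \eqref{eq:cond},
and $\lambda \ge 0$, $R > 0$ and $\Omega = B_R$.
The only result we quote is the standard local existence statement \cite[Lemma~1.1]{W11}.

\begin{lemma}\label{lm:local}
  For each $u_0$ as in \eqref{eq:u0}, there are $\tmax \in (0,\infty]$
  and a radially symmetric classical solution $(u,v)$ of \eqref{prob} in the class \eqref{eq:reg}
  such that $u > 0$ and such that
  $\|u(\cdot,t)\|_{L^\infty(\Omega)} \to \infty$ as $t \nearrow \tmax$ if $\tmax < \infty$.
\end{lemma}

Below, $u_0$ always satisfies \eqref{eq:u0}, $(u,v)$ is this solution,
and we write $u = u(r,t)$ and $v = v(r,t)$ with $r = |x|$.
Integration of the first equation in \eqref{prob} over $\Omega$ gives $\ol m' \le \lambda \ol m$, so that
\begin{align}\label{eq:mass}
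  0 < \ol m(t) \le \frac{\ure^{\lambda t}}{|\Omega|} \intom u_0
  \qquad \text{for all $t \in [0,\tmax)$}.
\end{align}

\section{Radial monotonicity}\label{sec:mon}
At every point of $\Ombar\times(0,\tmax)$ where $\nabla u = 0$,
the first two equations in \eqref{prob} combine to
\begin{align}\label{eq:critical}
  u_t = \Delta u + u^2 + \lambda u - \ol m(t) u - \mu u^\kappa.
\end{align}
We apply this identity at two points simultaneously.

\begin{lemma}\label{lm:mon}
  For every $t \in (0,\tmax)$, the function $u(\cdot,t)$ is decreasing on $[0,R]$, and
  \begin{align}\label{eq:drift}
    -v_r(r,t) \ge \frac rn \big(u(r,t) - \ol m(t)\big) \qquad \text{for all $r \in (0,R)$}.
  \end{align}
\end{lemma}
\begin{proof}
  Let $T \in (0,\tmax)$ and $L > \lambda + 2\max_{\Ombar\times[0,T]} u$. Suppose that
  \begin{align*}
    D(r,s,t) \defs \ure^{-Lt}\big(u(s,t) - u(r,t)\big),
    \qquad 0 \le r \le s \le R, \quad 0 \le t \le T,
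  \end{align*}
  has a positive maximum, attained at $(r,s,t)$.
  Then $a \defs u(r,t) < b \defs u(s,t)$. Hence $r < s$ and, as $u_0$ is decreasing, $t > 0$.

  The minimum of $u(\cdot,t)$ over the open ball $B_s$ is attained at radius $r$,
  so $\nabla u = 0$ and $\Delta u \ge 0$ there.
  Likewise, $s$ maximizes $u(\cdot,t)$ over $[r,R]$.
  Thus $u_r(s,t) = 0$, by the boundary condition if $s = R$,
  and Taylor's formula gives $\Delta u(s,t) = u_{rr}(s,t) \le 0$.
  Since $D_t(r,s,t) \ge 0$, and since $\ol m(t)$ and $\mu$ are positive, \eqref{eq:critical} yields
  \begin{align*}
    L(b-a) \le u_t(s,t) - u_t(r,t) \le b^2 - a^2 + \lambda(b-a) = (a+b+\lambda)(b-a),
  \end{align*}
  contrary to the choice of $L$. Therefore $D \le 0$, which is the asserted monotonicity.
  The second equation in \eqref{prob} now shows that
  \begin{equation*}
    -r^{n-1}v_r(r,t) = \int_0^r s^{n-1}\big(u(s,t) - \ol m(t)\big)\ds
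    \ge \frac{r^n}{n}\big(u(r,t) - \ol m(t)\big). \qedhere
  \end{equation*}
\end{proof}

\section{A single test function: finite-time blow-up}\label{sec:test}
We fix
\begin{align*}
  \alpha \defs 2\kappa - 4 < 0 \quad \text{in case \eqref{eq:cond:1}},
  \qquad
  \alpha \in (n\mu, n-4) \quad \text{in case \eqref{eq:cond:2}}.
\end{align*}
In both cases, $\alpha > -2$ and $\delta \defs n - 4 - \alpha > 0$.
Moreover, either $\kappa < 2$, or $\kappa = 2$ and $\frac{\mu}{|\alpha|} < \frac1n$.
Hence there are $\eps, c_1 > 0$, depending only on $n$, $\kappa$ and $\mu$, such that
\begin{align}\label{eq:scalar}
  \frac{z^2}{n} - \frac{\mu}{|\alpha|} z^\kappa - (n+1)z \ge \eps z^2 - c_1
  \qquad \text{for all $z \ge 0$}.
\end{align}

Given a radius $\rho$ with
\begin{align}\label{eq:rho}
  0 < \rho < \min\{1,R\} \qquad \text{and} \qquad \rho^2 \ure^\lambda \intom u_0 \le |\Omega|,
\end{align}
we define, for $r \in (0,\rho]$ and $t \in [0,\tmax)$,
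\begin{align}\label{eq:y}
  \psi(r) \defs \int_r^\rho s^{-\alpha-1}\ds, \qquad
  y(t) \defs \int_0^\rho r^{n-1}\psi(r)u(r,t)\dr, \qquad
  z(r,t) \defs r^2u(r,t).
\end{align}
The nonnegative weight $\psi$ satisfies
\begin{align}\label{eq:psi}
  r^{n-1}\psi(r) \le \rho^2\, r^{2}\, r^{\delta-1}
  \qquad \text{and} \qquad
  r^{n-1}\psi(r) \le \frac{1}{|\alpha|}\, r^{2\kappa}\, r^{\delta-1}.
\end{align}
To see this, write $r^{n-1} = r^{\alpha+4}r^{\delta-1}$.
The first bound then follows from $r^{\alpha+2}\psi(r) = \int_r^\rho (\frac rs)^{\alpha+2}s\ds \le \rho^2$.
The second one follows from $\psi(r) \le \int_0^1 s^{-\alpha-1}\ds = \frac1{|\alpha|}$
in case \eqref{eq:cond:1},
and from $\psi(r) \le \int_r^\infty s^{-\alpha-1}\ds = \frac{r^{-\alpha}}{\alpha}$
in case \eqref{eq:cond:2}.

\begin{lemma}\label{lm:y}
  If \eqref{eq:rho} holds, then $y \in C^0([0,\tmax)) \cap C^1((0,\tmax))$, and
  \begin{align}\label{eq:y_est}
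    y \le \rho^2\int_0^\rho z\, r^{\delta-1}\dr
    \quad \text{and} \quad
    y' \ge \int_0^\rho (\eps z^2 - c_1)\, r^{\delta-1}\dr
    \qquad \text{in $(0,\min\{1,\tmax\})$}.
  \end{align}
\end{lemma}
\begin{proof}
  The first bound in \eqref{eq:psi} gives the first inequality.
  It also shows that $r^{n-1}\psi(r)$ is bounded and tends to $0$ as $r \searrow 0$.
  In particular, $y$ inherits its regularity from $u$.
  Since $\lambda \ge 0$, we have
  \begin{align*}
    r^{n-1}u_t \ge \big(r^{n-1}(u_r - uv_r)\big)_r - \mu r^{n-1}u^\kappa.
  \end{align*}
  We multiply by $\psi$ and integrate by parts.
  As $r^{n-1}\psi$ vanishes at both endpoints and $-r^{n-1}\psi' = r^{\delta+2}$, this results in
  \begin{align*}
    y' \ge \int_0^\rho r^{\delta+2}u_r\dr - \int_0^\rho r^{\delta+2}uv_r\dr
           - \mu\int_0^\rho r^{n-1}\psi u^\kappa\dr.
  \end{align*}
  In the first term, we integrate by parts again and use $\delta + 2 < n$.
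  In the second, we use \eqref{eq:drift} and $r^2\ol m \le 1$,
  which holds by \eqref{eq:mass} and \eqref{eq:rho}.
  In the third, we use \eqref{eq:psi}. Thus
  \begin{align*}
    \int_0^\rho r^{\delta+2}u_r\dr
      &= \rho^{\delta+2}u(\rho,t) - (\delta+2)\int_0^\rho z\, r^{\delta-1}\dr
       \ge -n\int_0^\rho z\, r^{\delta-1}\dr, \\
    -\int_0^\rho r^{\delta+2}uv_r\dr
      &\ge \frac1n\int_0^\rho z\,(z - r^2\ol m)\, r^{\delta-1}\dr
       \ge \int_0^\rho \Big(\frac{z^2}{n} - z\Big) r^{\delta-1}\dr, \\
    -\mu\int_0^\rho r^{n-1}\psi u^\kappa\dr
      &\ge -\frac{\mu}{|\alpha|}\int_0^\rho z^\kappa\, r^{\delta-1}\dr.
  \end{align*}
  It remains to add these three lines and apply \eqref{eq:scalar}.
\end{proof}

Consequently, a solution which exists beyond the time $\rho^2$
cannot have started with much mass in $B_{\rho/2}$.

\begin{lemma}\label{lm:criterion}
  There is $K = K(n,\kappa,\mu) > 0$ such that if \eqref{eq:rho} holds and $\tmax > \rho^2$, then
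  \begin{align*}
    \int_{B_{\rho/2}} u_0 \le K\rho^{n-2}.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $\eta(t) \defs 1 - \frac{t}{\rho^2}$ and $c_2 \defs \frac1\delta(c_1 + \frac1\eps)$.
  By \eqref{eq:y_est}, and because $\eps\xi^2 - 2\xi \ge -\frac1\eps$ for all $\xi \in \R$,
  \begin{align*}
    (\eta^2y)' = \eta^2y' - \frac{2\eta}{\rho^2}\,y
    \ge \int_0^\rho \big(\eps(\eta z)^2 - 2\eta z - c_1\big) r^{\delta-1}\dr
    \ge -c_2\rho^\delta
    \qquad \text{in $(0,\rho^2)$}.
  \end{align*}
  Since $\eta(0) = 1$ and $\eta(\rho^2) = 0$, integration in time gives
  $y(0) \le c_2\rho^{\delta+2} = c_2\rho^{n-2-\alpha}$.
  On the other hand, $\psi \ge \psi(\frac\rho2) = c_3\rho^{-\alpha}$ on $(0,\frac\rho2)$,
  where $c_3 \defs \int_{1/2}^1 s^{-\alpha-1}\ds > 0$, so that
  \begin{align*}
    y(0) \ge \frac{c_3\rho^{-\alpha}}{|\partial B_1|}\int_{B_{\rho/2}} u_0.
  \end{align*}
  The claim follows with $K \defs |\partial B_1|\,c_2/c_3$.
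\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  As $n \ge 3$, we can choose $\rho \in (0,\min\{1,R\})$ so small that
  $\rho^2\ure^\lambda m_0 \le |\Omega|$ and $K\rho^{n-2} < m_1$. Set $r_1 \defs \frac\rho2$.
  For any $u_0$ as in the theorem, Lemma~\ref{lm:criterion} then forces $\tmax \le \rho^2$.
  By Lemma~\ref{lm:mon}, $u(0,t)$ equals $\|u(\cdot,t)\|_{L^\infty(\Omega)}$,
  which tends to $\infty$ as $t \nearrow \tmax$ by Lemma~\ref{lm:local}.
\end{proof}

\begin{remark*}
  The power $n-2$ in Lemma~\ref{lm:criterion} cannot be increased.
  The constant datum $u_0 \equiv \ure^{-\lambda}\rho^{-2}$ is compatible with \eqref{eq:rho},
  generates a global, spatially homogeneous solution,
  and has mass $\ure^{-\lambda}|B_{1/2}|\rho^{n-2}$ in $B_{\rho/2}$.
\end{remark*}

\end{document}
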